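\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Op}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathscr H}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The equivalence theorem for nonlocal minimal graphs]{A short proof of the equivalence theorem\\ for nonlocal minimal graphs}
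\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cozzi and Lombardini showed that nonlocal minimal graphs, local minimizers of the fractional area, and weak, viscosity, and smooth solutions of the associated equation all coincide. We give a short proof of this theorem. We also reprove, in their original generality, the accompanying results on rearrangements, viscosity subsolutions, and the Dirichlet problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Fix $n\ge1$ and $s\in(0,1)$. The \emph{$s$-perimeter} of a measurable set $E\subseteq\R^{n+1}$ in an open set $\Op$ is
\[
\Per_s(E,\Op):=\frac12\iint_{Q(\Op)}\frac{|\chi_E(X)-\chi_E(Y)|}{|X-Y|^{n+1+s}}\,dX\,dY,
\]
where $Q(A)$ denotes the set of pairs having at least one point in $A$. The set $E$ is \emph{$s$-minimal} in $\Op$ if this quantity is finite and cannot be lowered by changing $E$ inside $\Op$. It is \emph{locally $s$-minimal} in $\Op$ if it is $s$-minimal in all open sets $\Op'\Subset\Op$.

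The study of these sets began with Caffarelli, Roquejoffre \& Savin~\cite{CRS}. We are concerned with those that are subgraphs
\[
\Sg_u:=\big\{(x,t)\in\R^n\times\R : t<u(x)\big\}
\]
of measurable functions $u:\R^n\to\R$. Dipierro, Savin \& Valdinoci~\cite{DSV} showed that such minimizers arise from graphical exterior data, and Cabr\'e \& Cozzi~\cite{CC} proved their smoothness. Cozzi \& Lombardini~\cite{CL} then built a variational theory for $u$, culminating in the equivalence of five notions of solution (Theorem~\ref{main} below). Their framework remains in use: see~\cite{BL}, where its methods are carried over to obstacle problems, and~\cite{Xu}.

Our purpose is to give a much shorter proof of this equivalence and of the results surrounding it. There are three simplifications.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The link between $s$-perimeter and fractional area is reduced to the triangle inequality on pairs of vertical lines. This replaces the truncated functionals of~\cite[Section~2]{CL} and the covering argument of~\cite[Proposition~6.1]{CL}. It applies to unbounded $u$, so the De Giorgi iteration of~\cite[Proposition~3.3]{CL} is not needed either.

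\item Viscosity subsolutions are regularized on a compact set only, and only a one-sided bound on second differences is used. This removes the functions of bounded Hessian and the successive approximations of the exterior datum in~\cite[Section~4]{CL}.

\item The Dirichlet problem is solved by one application of the direct method, with no approximating problems.
\end{enumerate}

No result of~\cite{CL} is used. Apart from standard facts on convex functions and on $W^{s,1}$, we quote two theorems: the density estimate of~\cite{CRS} and the interior regularity theorem of~\cite{CC}. Both are invoked in~\cite{CL} for the same purposes. The first gives the local boundedness of $s$-minimal graphs, and the second serves only to show that solutions are smooth.

\subsection{Geometric motivations}

Take two vertical slices of a set and shift one of them by $h$. If the slices are the half-lines $(-\infty,a)$ and $(-\infty,b)$, their symmetric difference now has length $|a-b-h|$. If they are perturbations of these half-lines with the same mass, that length can only be larger. Integrating in $h$ against the kernel of $\Per_s$ turns $|a-b-h|$ into the integrand of the fractional area, up to a term independent of $a$ and $b$. Thus one computation gives both the perimeter of a subgraph and the fact that subgraphs are the best competitors.

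For the classical perimeter, the reduction to subgraphs goes back to Miranda; see~\cite[Chapter~14]{Gi}. The one-dimensional inequality behind our computation is in essence the monotone rearrangement inequality of Alberti \& Bellettini~\cite{AB,Al}. What we add is that it produces the area functional at the same time, with no boundedness assumption. A different route to the minimality of continuous graphs is the calibration of Cabr\'e~\cite{Ca}; see also Pagliari~\cite{Pa}.

\subsection{Definitions and main results}

Let $g:\R\to(0,1]$ be even and continuous, with $\lambda:=\int_0^\infty tg(t)\,dt<\infty$, and set
\[
\Lambda:=\int_\R g,\qquad G(t):=\int_0^tg,\qquad\G(t):=\int_0^tG .
\]
The \emph{geometric case} is $g(t)=(1+t^2)^{-(n+1+s)/2}$. All functions and sets are measurable. We abbreviate
\[
Du(x,y):=\frac{u(x)-u(y)}{|x-y|},\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n-1+s}},\qquad[u]_U:=\iint_{U\times U}|Du|\,d\mu,
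\]
and $[u]:=[u]_{\R^n}$. Thus $[u]_U$ is the seminorm of $W^{s,1}(U)$, and $\mu(U\times U)<\infty$ for bounded $U$. For an open set $\Omega\subseteq\R^n$, the spaces $\W^s(\Omega)$ and $\W^s_\loc(\Omega)$ consist of the functions $u:\R^n\to\R$ whose restriction to $\Omega$ lies in $W^{s,1}(\Omega)$ and $W^{s,1}_\loc(\Omega)$, respectively. Those $u\in\W^s(\Omega)$ equal to $\varphi$ a.e.\ outside $\Omega$ form $\W^s_\varphi(\Omega)$.

The fractional area $\F(u,\Omega):=\iint_{Q(\Omega)}\G(Du)\,d\mu$ may be infinite, so minimality is expressed through its increments
\[
\E(u;v):=\iint_{\R^{2n}}\big\{\G(Du+Dv)-\G(Du)\big\}\,d\mu .
\]
The Euler--Lagrange operator is $\h u(x):=\lim_{r\searrow0}\h_ru(x)$, where
\[
\h_ru(x):=2\int_{|y-x|\ge r}G\big(Du(x,y)\big)\frac{dy}{|x-y|^{n+s}},
\]
and its weak form is
\[
\langle\h u,v\rangle:=\iint_{\R^{2n}}G(Du)\,Dv\,d\mu .
\]
The following notions are those of~\cite{CL}.

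\begin{defn}
Let $\Omega\subseteq\R^n$ be open, $u:\R^n\to\R$, and $f\in C(\overline\Omega)$.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item For bounded Lipschitz $\Omega$, we call $u$ a \emph{minimizer} of $\F$ in $\Omega$ if $u\in\W^s(\Omega)$ and $\E(u;v)\ge0$ for all $v\in\W^s_0(\Omega)$. For general $\Omega$, a \emph{local minimizer} is a function of $\W^s_\loc(\Omega)$ that is a minimizer in each Lipschitz open set $\Omega'\Subset\Omega$.
\item We call $u$ a \emph{weak subsolution} of $\h u=f$ in $\Omega$ if $\langle\h u,v\rangle\le\int fv$ for all non-negative $v\in C_c^\infty(\Omega)$.
\item We call $u$ a \emph{viscosity subsolution} if it is upper semicontinuous in $\Omega$ and has the following property. Whenever $B_r(x_0)\Subset\Omega$ and $\psi\in C^{1,1}(B_r(x_0))$ satisfies $\psi\ge u$ and $\psi(x_0)=u(x_0)$, the function $\tilde\psi$ equal to $\psi$ in $B_r(x_0)$ and to $u$ elsewhere satisfies $\h\tilde\psi(x_0)\le f(x_0)$.
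\end{enumerate}
In either sense, $u$ is a \emph{solution} of $\h u=0$ if both $u$ and $-u$ are subsolutions with $f=0$.
\end{defn}

The next four statements are Theorems~1.3, 1.8, 1.9, and~1.10 of~\cite{CL}. The first two hold for every $g$. In the first, the explicit range of $\Theta$ is a small improvement.

\begin{theorem}\label{dirichlet}
Let $\Omega$ be a bounded Lipschitz open set, $d:=\diam\Omega$, and $\Theta>2^{1/s}$. Suppose that $\varphi:\R^n\setminus\Omega\to\R$ satisfies
\[
T:=\int_\Omega\int_{\{y\notin\Omega\,:\,\dist(y,\Omega)<\Theta d\}}\frac{|\varphi(y)|}{|x-y|^{n+s}}\,dy\,dx<\infty .
\]
Then $\W^s_\varphi(\Omega)$ contains exactly one minimizer $u$ of $\F$ in $\Omega$, and $\|u\|_{W^{s,1}(\Omega)}\le C(T+1)$ with $C=C(n,s,g,\Omega,\Theta)$.
\end{theorem}

\begin{theorem}\label{viscosity}
Let $\Omega$ be open and $f\in C(\overline\Omega)$. Every viscosity subsolution $u$ of $\h u=f$ in $\Omega$ is a weak subsolution, and $(u-k)_+\in W^{s,1}_\loc(\Omega)$ for all $k\in\R$. If $\Omega$ is bounded and Lipschitz and $u_+\in L^\infty(\Omega)$, then $(u-k)_+\in W^{s,1}(\Omega)$.
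\end{theorem}

For $E\subseteq\R^{n+1}$ write $E_x:=\{t:(x,t)\in E\}$. When $|E_x\triangle(-\infty,0)|<\infty$, put
\[
w_E(x):=\int_\R\big(\chi_{E_x}-\chi_{(-\infty,0)}\big)\,dt=\lim_{R\to\infty}\big(|E_x\cap(-R,R)|-R\big).
\]

\begin{theorem}\label{rearrangement}
Let $\Omega$ be bounded and open, $M>0$, and $\Op:=\Omega\times(-M,M)$. Suppose that $E$ is a subgraph outside $\Omega\times\R$ and that $(-\infty,-M)\subseteq E_x\subseteq(-\infty,M)$ for $x\in\Omega$. Then
\[
\Per_s(\Sg_{w_E},\Op)\le\Per_s(E,\Op).
\]
If the two sides are equal and finite, then $|E\triangle\Sg_{w_E}|=0$.
\end{theorem}

We come to the main theorem. As usual, a function is identified with its continuous representative in $\Omega$ when it has one.

\begin{theorem}\label{main}
In the geometric case, for any open set $\Omega\subseteq\R^n$ and any measurable $u:\R^n\to\R$, these conditions are equivalent:
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
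\item $\h u=0$ in $\Omega$ in the viscosity sense;
\item $u\in\W^s_\loc(\Omega)$ and $\h u=0$ in $\Omega$ in the weak sense;
\item $u$ is a local minimizer of $\F$ in $\Omega$;
\item $\Sg_u$ is locally $s$-minimal in $\Omega\times\R$;
\item $u$ is smooth in $\Omega$ and $\h u(x)=0$ for all $x\in\Omega$.
\end{enumerate}
When $\Omega$ is bounded and Lipschitz and $u\in L^\infty(\Omega)$, one may add to the list:
\begin{enumerate}[label=$(\roman*)'$,leftmargin=*,start=2]
\item $u\in\W^s(\Omega)$ and $\h u=0$ in $\Omega$ in the weak sense;
\item $u$ is a minimizer of $\F$ in $\Omega$.
\end{enumerate}
\end{theorem}

The remaining results of~\cite{CL}, on $L^\infty$ estimates, Perron's method, and uniqueness and boundary continuity in $C^2$ cylinders, are not needed for Theorem~\ref{main} and are not revisited here.

\subsection{Organization of the paper}

Section~\ref{aux} fixes some elementary facts and Section~\ref{bounds} contains two a priori bounds. Theorems~\ref{viscosity}, \ref{dirichlet}, and~\ref{rearrangement} are proved in Sections~\ref{secvisc}, \ref{secdir}, and~\ref{secgeo}. Section~\ref{secmain} proves Theorem~\ref{main} and does not depend on Section~\ref{secdir}.

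\section{Auxiliary results}\label{aux}

\noindent
Throughout, $\omega$ is the measure of the unit sphere of $\R^n$.

\subsection{The functions $G$ and $\G$}

The function $G$ is odd, strictly increasing, $1$-Lipschitz, and bounded by $\Lambda/2$. Hence $\G$ is strictly convex and $\frac\Lambda2$-Lipschitz. Moreover,
\begin{equation}\label{rep}
\G(t)+\lambda=\frac12\int_\R|t-\sigma|\,g(\sigma)\,d\sigma,
\end{equation}
since both sides equal $\lambda$ at $t=0$ and have derivative $G$. The right-hand side is at least $\frac12\left|\int(t-\sigma)g(\sigma)\,d\sigma\right|=\frac\Lambda2|t|$. Therefore
\begin{equation}\label{Gbounds}
\frac\Lambda2|t|-\lambda\le\G(t)\le tG(t)\le\frac\Lambda2|t| .
\end{equation}

\subsection{Minimizers and weak solutions}

Let $\Omega$ be bounded and Lipschitz. We recall that $C_c^\infty(\Omega)$ is dense in $W^{s,1}(\Omega)$, that
\[
\int_\Omega|v|\dist(\cdot,\partial\Omega)^{-s}\,dx\le C\|v\|_{W^{s,1}(\Omega)}\quad\text{for all }v\in W^{s,1}(\Omega)
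\]
(see~\cite[Theorems~2 and~4]{DK}), and that $W^{s,1}(\Omega)$ embeds compactly in $L^1(\Omega)$~\cite[Theorem~7.1]{DPV}. Since $\int_{\R^n\setminus\Omega}|x-y|^{-n-s}dy\le\frac\omega s\dist(x,\partial\Omega)^{-s}$ for $x\in\Omega$, the first two facts give
\begin{equation}\label{density}
\W^s_0(\Omega)\text{ is the closure of }C_c^\infty(\Omega)\text{ in }W^{s,1}(\R^n).
\end{equation}

For any $u$ and any $v\in W^{s,1}(\R^n)$, the integrands of $\E(u;v)$ and $\langle\h u,v\rangle$ are bounded in modulus by $\frac\Lambda2|Dv|$. So both integrals converge absolutely, and $\langle\h u,\cdot\,\rangle$ is continuous on $W^{s,1}(\R^n)$. Convexity and dominated convergence give
\begin{equation}\label{convex}
\E(u;v)\ge\langle\h u,v\rangle=\lim_{\eps\to0}\frac{\E(u;\eps v)}\eps .
\end{equation}
The next lemma, also found in~\cite[Subsection~2.4]{CL}, follows at once from~\eqref{density} and~\eqref{convex}.

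\begin{lemma}\label{minweak}
If $\Omega$ is bounded and Lipschitz, a function $u\in\W^s(\Omega)$ is a minimizer of $\F$ in $\Omega$ if and only if $\langle\h u,v\rangle=0$ for all $v\in C_c^\infty(\Omega)$, that is, if and only if it is a weak solution.
\end{lemma}

\subsection{The truncated operator}

\begin{lemma}\label{trunc}
Let $u:\R^n\to\R$ and $0<r<R$.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item We have $|\h_ru|\le\Lambda\omega r^{-s}/s$. If $u_j\to u$ a.e., $x_j\to x$, and $u_j(x_j)\to u(x)$, then $\h_ru_j(x_j)\to\h_ru(x)$.
\item For $v\in W^{s,1}(\R^n)$, we have $\int v\,\h_ru\,dx\to\langle\h u,v\rangle$ as $r\searrow0$.
\item If $L\ge0$ and $u(x+\xi)+u(x-\xi)-2u(x)\ge-L|\xi|^2$ for $|\xi|<R$, then
\[
\h_ru(x)-\h_Ru(x)\le\frac{\omega L}{1-s}\,R^{1-s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from $|G|\le\Lambda/2$ and dominated convergence. So does $(b)$, because $\int v\,\h_ru\,dx=\iint_{|x-y|\ge r}G(Du)Dv\,d\mu$ by the antisymmetry of $G(Du)$. For $(c)$, write the difference as
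\[
\int_{r\le|\xi|<R}\left\{G\Big(\frac{u(x)-u(x+\xi)}{|\xi|}\Big)-G\Big(\frac{u(x-\xi)-u(x)}{|\xi|}\Big)\right\}\frac{d\xi}{|\xi|^{n+s}} .
\]
Since $G(a)-G(b)\le(a-b)_+$, the term in braces is at most $L|\xi|$.
\end{proof}

If $u\in C^{1,1}(B_r(x))$, part $(c)$ applies to both $u$ and $-u$. Hence $\h u(x)$ exists and
\begin{equation}\label{C11}
|\h u(x)-\h_ru(x)|\le C(n,s)\,\|D^2u\|_{L^\infty(B_r(x))}\,r^{1-s}.
\end{equation}

\section{A priori bounds}\label{bounds}

\subsection{An energy estimate}

The following Caccioppoli inequality will give both the local and the global $W^{s,1}$ bounds.

\begin{lemma}\label{cacc}
Let $U$ be bounded and open, $w:\R^n\to\R$, and $k\in\R$. Suppose that $z:=(w-k)_+$ lies in $W^{s,1}_\loc(U)$ and that $z\le M$ a.e.\ in $U$. Let $\eta:\R^n\to[0,1]$ be Lipschitz with compact support in $U$, and set $\underline\eta(x,y):=\min\{\eta(x),\eta(y)\}$. Then $\eta z\in W^{s,1}(\R^n)$ and
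\[
\frac\Lambda2\iint\underline\eta\,|Dz|\,d\mu\le\langle\h w,\eta z\rangle+\frac\Lambda2M[\eta]+\lambda\,\mu(U\times U).
\]
\end{lemma}

\begin{proof}
If $\eta(x)\ge\eta(y)$, then $D(\eta z)=\eta(y)Dz+z(x)D\eta$, and the last term vanishes unless $x\in U$. By symmetry,
\[
|D(\eta z)-\underline\eta\,Dz|\le M|D\eta|\quad\text{a.e.\ in }\R^{2n}.
\]
This shows that $\eta z\in W^{s,1}(\R^n)$ and that $\iint\underline\eta\,G(Dw)Dz\,d\mu\le\langle\h w,\eta z\rangle+\frac\Lambda2M[\eta]$. Now $Dz$ lies between $0$ and $Dw$, so~\eqref{Gbounds} yields
\[
G(Dw)Dz\ge G(Dz)Dz\ge\frac\Lambda2|Dz|-\lambda .
\]
As $\underline\eta\le\chi_{U\times U}$, the claim follows.
\end{proof}

\subsection{Local boundedness of $s$-minimal graphs}

Let $\partial E$ be the set of points $X$ such that every ball $\B_r(X)\subseteq\R^{n+1}$ meets both $E$ and its complement in positive measure. The density estimate~\cite[Theorem~4.1]{CRS} states that, if $X\in\partial E$ and $E$ is $s$-minimal in $\B_r(X)$, then $|E\cap\B_r(X)|\ge c\,r^{n+1}$ with $c=c(n,s)>0$. We use it to shorten the proof of~\cite[Proposition~3.4]{CL}.

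\begin{lemma}\label{locbdd}
If $\Sg_u$ is locally $s$-minimal in $\Omega\times\R$, then $u\in L^\infty_\loc(\Omega)$.
\end{lemma}

\begin{proof}
Let $B_{3r}(x_0)\subseteq\Omega$. If $X=(x,t)\in\partial\Sg_u$ and $x\in B_r(x_0)$, then
\[
c\,r^{n+1}\le|\Sg_u\cap\B_r(X)|\le2r\,\big|B_{2r}(x_0)\cap\{u>t-r\}\big| .
\]
The right-hand side tends to $0$ as $t\to\infty$. So, for some $t_0$, the connected set $B_r(x_0)\times(t_0,\infty)$ does not meet $\partial\Sg_u$, and $\chi_{\Sg_u}$ is a.e.\ constant on it. The constant is $0$ because $u$ is finite. Thus $u\le t_0$ a.e.\ in $B_r(x_0)$. The same argument applies to $-u$, whose subgraph is, up to a null set, a reflection of the complement of $\Sg_u$.
\end{proof}

\section{Viscosity subsolutions. Proof of Theorem~\ref{viscosity}}\label{secvisc}

\noindent
As in~\cite{CL}, we use sup-convolutions. Passing from a pointwise to a weak inequality by semiconvexity and Fatou's lemma is an idea of Julin \& Juutinen~\cite{JJ}; see~\cite{BM} for a fractional version. The exterior values of $u$ are left untouched, since Lemma~\ref{trunc}$(a)$ is all we need to know about them.

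\smallskip
\noindent\emph{Step 1: regularization.}
Fix an open set $U\Subset\Omega$ and $R>0$ such that $K:=\{\dist(\cdot,U)\le2R\}\subseteq\Omega$. For $j\in\mathbb N$ define
\[
w_j(x):=\max_{y\in K}\big\{u(y)-j|x-y|^2\big\}\quad\text{for }x\in K,\qquad w_j:=u\quad\text{outside }K.
\]
On $K$, the function $w_j+j|\cdot|^2$ is the restriction of a finite convex function on $\R^n$. In particular, $w_j$ is Lipschitz on $K$.

Given $x\in K$, let $x_j$ be a point where the maximum is attained. Then
\[
u(x)\le w_j(x)=u(x_j)-j|x-x_j|^2\le u(x_j)\le\max_Ku .
\]
Hence $x_j\to x$ and, by upper semicontinuity, both $w_j(x)$ and $u(x_j)$ tend to $u(x)$. Next, cover $K$ by finitely many balls $B_{R/2}(p_i)$ with $p_i\in K$. Comparing $x_j$ with the nearest $p_i$ gives
\[
|x-x_j|^2\le\frac{R^2}4+\frac{\max_Ku-\min_iu(p_i)}j .
\]
From now on $j$ is so large that $|x-x_j|<R$ for all $x\in K$.

\smallskip
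\noindent\emph{Step 2: a pointwise inequality.}
For $x\in U$ and $|\xi|<R$, both $x+\xi$ and $x_j+\xi$ lie in $K$. Using the latter as a competitor in the definition of $w_j(x+\xi)$, we get
\begin{equation}\label{shift}
u(x_j+\xi)-u(x_j)\le w_j(x+\xi)-w_j(x).
\end{equation}
By Alexandrov's theorem~\cite[Section~6.4]{EG}, a convex function has a second-order Taylor expansion at almost every point. So for a.e.\ $x\in U$ there is a quadratic polynomial $P$, with $P(0)=0$, that bounds the right-hand side of~\eqref{shift} from above for small $\xi$. Then $\psi:=u(x_j)+P(\cdot-x_j)$ touches $u$ from above at $x_j$ in $B_r(x_j)$, for all small $r$. The viscosity inequality and~\eqref{C11} give
\[
\h_ru(x_j)=\h_r\tilde\psi(x_j)\le f(x_j)+C_P\,r^{1-s}.
\]
On the other hand,~\eqref{shift} and the monotonicity of $G$ give
\[
\h_rw_j(x)-\h_Rw_j(x)\le\h_ru(x_j)-\h_Ru(x_j).
\]
Consequently, for a.e.\ $x\in U$,
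\[
F_j(x):=\limsup_{m\to\infty}\h_{1/m}w_j(x)\le f(x_j)+\h_Rw_j(x)-\h_Ru(x_j).
\]
By Lemma~\ref{trunc}$(a)$ and Step~1, the right-hand side is bounded by a constant $C_0>0$ independent of $j$ and $x$, and it converges to $f(x)$ as $j\to\infty$.

\smallskip
\noindent\emph{Step 3: the weak inequality.}
Let $v\in W^{s,1}(\R^n)$ be bounded, non-negative, and zero outside $U$. By Lemma~\ref{trunc}$(c)$ with $L=2j$, the functions $\h_rw_j$ are bounded above in $U$ uniformly in $r\in(0,R)$. Lemma~\ref{trunc}$(b)$ and Fatou's lemma then give
\begin{equation}\label{weakj}
\langle\h w_j,v\rangle\le\int_UF_jv\,dx\le C_0\int_Uv\,dx .
\end{equation}
Let $j\to\infty$ in the first inequality, using dominated convergence on the left and Fatou's lemma on the right. We obtain
\begin{equation}\label{weak}
\langle\h u,v\rangle\le\int_\Omega fv\,dx .
\end{equation}
As $U$ is arbitrary, this holds for every bounded non-negative $v\in W^{s,1}(\R^n)$ with compact support in $\Omega$. In particular, $u$ is a weak subsolution.

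\smallskip
\noindent\emph{Step 4: energy bounds.}
Apply Lemma~\ref{cacc} to $w_j$, with $M=(\max_Ku-k)_+$ and with $\eta=1$ on a given $U'\Subset U$. By~\eqref{weakj}, the seminorms $[(w_j-k)_+]_{U'}$ are bounded independently of $j$. Fatou's lemma shows that $z:=(u-k)_+\in W^{s,1}(U')$. Thus $z\in W^{s,1}_\loc(\Omega)$.

Finally, let $\Omega$ be bounded and Lipschitz and $z\le M$ a.e.\ in $\Omega$. By~\eqref{density}, there are $\phi_i\in C_c^\infty(\Omega)$ converging to $\chi_\Omega$ in $W^{s,1}(\R^n)$ and a.e. Apply Lemma~\ref{cacc} with $w=u$, $U=\Omega$, and $\eta_i:=\min\{|\phi_i|,1\}$. The seminorms $[\eta_i]\le[\phi_i]$ are bounded, and $\langle\h u,\eta_iz\rangle\le M\|f\|_{L^1(\Omega)}$ by~\eqref{weak}. Since $\eta_i\to1$ a.e.\ in $\Omega$, Fatou's lemma gives $[z]_\Omega<\infty$.\qed

\section{Existence of minimizers. Proof of Theorem~\ref{dirichlet}}\label{secdir}

\noindent
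That a single renormalized functional could be minimized directly is remarked, without proof, in~\cite[Remark~5.4]{CL}; see also~\cite{BDLV} for a renormalized $W^{s,1}$ energy. We separate short from long interactions, as in~\cite[Proposition~3.2]{CL}.

Let $u_0$ be the extension of $\varphi$ by zero to $\Omega$, and set $J(v):=\E(u_0;v)$ for $v\in\W^s_0(\Omega)$. Since $\E(u_0+v;v')=J(v+v')-J(v)$, the function $u_0+v$ is a minimizer of $\F$ exactly when $v$ minimizes $J$. Put
\[
N:=Q(\Omega)\cap\{|x-y|<\Theta d\},\qquad N':=\{|x-y|\ge\Theta d\}.
\]
The integrand of $J$ vanishes a.e.\ outside $N\cup N'$. Also, $\mu(N)<\infty$ and $\iint_N|Du_0|\,d\mu\le2T$.

Two points at distance at least $d$ cannot both lie in $\Omega$. Hence, for $v\in\W^s_0(\Omega)$,
\begin{equation}\label{far}
\iint_{|x-y|\ge\varrho}|Dv|\,d\mu=\frac{2\omega}{s\varrho^s}\,\|v\|_{L^1}\qquad\text{for all }\varrho\ge d.
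\end{equation}
The choices $\varrho=d$ and $\varrho=\Theta d$ give $\|v\|_{L^1}\le\frac{sd^s}{2\omega}[v]$ and $\iint_{N'}|Dv|\,d\mu\le\Theta^{-s}[v]$. By~\eqref{Gbounds}, the integrand of $J$ is at least $\frac\Lambda2|Dv|-\Lambda|Du_0|-\lambda$. It is also at least $-\frac\Lambda2|Dv|$. Using the first bound on $N$ and the second on $N'$, we find
\begin{equation}\label{coercive}
J(v)\ge\frac\Lambda2\big(1-2\Theta^{-s}\big)[v]-2\Lambda T-\lambda\,\mu(N),
\end{equation}
where $1-2\Theta^{-s}>0$.

A minimizing sequence is therefore bounded in $W^{s,1}(\R^n)$. A subsequence converges in $L^1$ and a.e.\ to some $v$, which lies in $\W^s_0(\Omega)$ by Fatou's lemma. The integral over $N$ is lower semicontinuous along this subsequence, because its integrand is bounded below by $-\G(Du_0)\in L^1(N,\mu)$. The integral over $N'$ converges, by~\eqref{far} and the Lipschitz continuity of $\G$. So $v$ minimizes $J$.

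The estimate follows from~\eqref{coercive} and $J(v)\le J(0)=0$. If $v_1$ and $v_2$ both minimize $J$, the strict convexity of $\G$ forces $Dv_1=Dv_2$ a.e. Then $v_1-v_2$ is a.e.\ constant, and it vanishes outside $\Omega$.\qed

\section{Fractional area versus $s$-perimeter. Proof of Theorem~\ref{rearrangement}}\label{secgeo}

\noindent
From here on we are in the geometric case.

\subsection{Two vertical lines}

For $x\ne y$, the interaction between the slices $E_x$ and $E_y$ is
\[
I_E(x,y):=\frac12\int_\R\int_\R\frac{|\chi_{E_x}(t)-\chi_{E_y}(\tau)|}{\big(|x-y|^2+(t-\tau)^2\big)^{\frac{n+1+s}2}}\,dt\,d\tau .
\]
By a half-line we mean a set of the form $(-\infty,a)$, up to a null set.

\begin{lemma}\label{key}
If $E_x$ and $E_y$ differ from $(-\infty,0)$ by sets of finite measure, then
\[
I_E(x,y)\ge\frac{\G\big(Dw_E(x,y)\big)+\lambda}{|x-y|^{n-1+s}} .
\]
When $E_y$ is a half-line, equality holds if and only if $E_x$ is a half-line too.
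\end{lemma}

\begin{proof}
For $h\in\R$, the triangle inequality gives
\begin{equation}\label{triangle}
m(h):=|E_x\triangle(E_y+h)|\ge\left|\int_\R\big(\chi_{E_x}-\chi_{E_y+h}\big)\,dt\right|=|w_E(x)-w_E(y)-h|,
\end{equation}
with equality for two half-lines. Let $\varrho:=|x-y|$ and substitute $\tau=t-\varrho\sigma$. Then
\[
I_E(x,y)=\frac1{2\varrho^{n+s}}\int_\R m(\varrho\sigma)\,g(\sigma)\,d\sigma\ge\frac1{2\varrho^{n-1+s}}\int_\R|Dw_E(x,y)-\sigma|\,g(\sigma)\,d\sigma,
\]
and~\eqref{rep} gives the inequality.

If $E_y$ is a half-line, then $m$ is continuous, so equality in the lemma forces equality in~\eqref{triangle} for every $h$. The choice $h=w_E(x)-w_E(y)$ gives $m(h)=0$. Hence $E_x$ is a half-line.
\end{proof}

Since $w_{\Sg_u}=u$, we have in particular
\begin{equation}\label{graph}
I_{\Sg_u}\,dx\,dy=\big(\G(Du)+\lambda\big)\,d\mu\qquad\text{for every }u:\R^n\to\R .
\end{equation}

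\subsection{Comparison of perimeters}

Given $u$ and $\Op$, let $I^0(x,y)$ be the part of the integral $I_{\Sg_u}(x,y)$ in which both $(x,t)$ and $(y,\tau)$ lie outside $\Op$. Then $0\le I^0\le I_{\Sg_u}<\infty$ for $x\ne y$. For every $E$ that agrees with $\Sg_u$ outside $\Op$, Tonelli's theorem gives
\begin{equation}\label{slicing}
\Per_s(E,\Op)=\iint_{\R^{2n}}\big(I_E-I^0\big)\,dx\,dy,
\end{equation}
where the integrand is non-negative.

\begin{proof}[Proof of Theorem~\ref{rearrangement}]
Take $u=w_E$. Then $|u|\le M$ in $\Omega$, and $E$ agrees with $\Sg_u$ outside $\Op$ up to a null set. Lemma~\ref{key} says that $I_E\ge I_{\Sg_u}$ a.e., so the inequality follows from~\eqref{slicing}. If the perimeters are equal and finite, then $I_E=I_{\Sg_u}$ a.e. Since $E_y$ is a half-line for $y\notin\Omega$, the equality case of the lemma shows that $E_x$ is a half-line for a.e.\ $x$. That is, $|E\triangle\Sg_u|=0$.
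\end{proof}

The same two formulas compare a set directly with the subgraph of a possibly unbounded function.

\begin{prop}\label{compare}
Let $u\in\W^s_\loc(\Omega)$ and let $\Op\Subset\Omega\times\R$ be open. Then $\Per_s(\Sg_u,\Op)<\infty$. If $E$ agrees with $\Sg_u$ outside $\Op$ and $\Per_s(E,\Op)<\infty$, then $v:=w_E-u$ lies in $W^{s,1}(\R^n)$, has compact support in $\Omega$, and satisfies
\[
\Per_s(E,\Op)-\Per_s(\Sg_u,\Op)\ge\E(u;v).
\]
Equality holds if $E$ is a subgraph.
\end{prop}

\begin{proof}
Choose an open set $U\Subset\Omega$ with $\Op\Subset U\times\R$. By~\eqref{graph} and~\eqref{Gbounds}, $I_{\Sg_u}$ is integrable on $U\times U$. This controls the contribution to $\Per_s(\Sg_u,\Op)$ of the pairs with both points in $U\times\R$. Any other pair in $Q(\Op)$ has one point in the bounded set $\Op$ and the other at a distance bounded away from zero. So $\Per_s(\Sg_u,\Op)<\infty$.

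The function $v(x)=\int(\chi_E-\chi_{\Sg_u})(x,t)\,dt$ is bounded and has compact support in $U$. By~\eqref{Gbounds}, Lemma~\ref{key}, and~\eqref{slicing},
\[
\frac\Lambda2[w_E]_U\le\iint_{U\times U}I_E\,dx\,dy\le\Per_s(E,\Op)+\iint_{U\times U}I_{\Sg_u}\,dx\,dy<\infty .
\]
Hence $[v]_U<\infty$, and so $v\in W^{s,1}(\R^n)$. Finally,~\eqref{slicing}, Lemma~\ref{key}, and~\eqref{graph} give
\[
\Per_s(E,\Op)-\Per_s(\Sg_u,\Op)=\iint\big(I_E-I_{\Sg_u}\big)\,dx\,dy\ge\iint\big\{\G(Dw_E)-\G(Du)\big\}\,d\mu=\E(u;v),
\]
with equality when $E$ is a subgraph.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

\noindent
We first show that $(ii)$, $(iii)$, and $(iv)$ are equivalent and follow from $(i)$. The regularity theorem of~\cite{CC} plays no role in this part.

\smallskip
\noindent$(i)\Rightarrow(ii)$. Apply Theorem~\ref{viscosity} to $u$ and $-u$, with $f=0$ and $k=0$.

\smallskip
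\noindent$(ii)\Leftrightarrow(iii)$. Apply Lemma~\ref{minweak} in the Lipschitz open sets $\Omega'\Subset\Omega$. By a partition of unity, a weak solution in every ball $B\Subset\Omega$ is a weak solution in $\Omega$.

\smallskip
\noindent$(ii)\Rightarrow(iv)$. Let $\Op$, $E$, and $v$ be as in Proposition~\ref{compare}. Small mollifications of $v$ lie in $C_c^\infty(\Omega)$ and converge to $v$ in $W^{s,1}(\R^n)$, so $\langle\h u,v\rangle=0$. By the proposition and~\eqref{convex},
\[
\Per_s(E,\Op)-\Per_s(\Sg_u,\Op)\ge\E(u;v)\ge\langle\h u,v\rangle=0 .
\]

\smallskip
\noindent$(iv)\Rightarrow(ii)$. Let $U\Subset\Omega$ be open. By Lemma~\ref{locbdd}, we may choose $M>\|u\|_{L^\infty(U)}$. Set $\Op:=U\times(-M,M)$. For a.e.\ $x,y\in U$,
\[
I^0(x,y)\le\int_M^\infty\int_{-\infty}^{-M}\frac{d\tau\,dt}{(t-\tau)^{n+1+s}}<\infty .
\]
Since $\Per_s(\Sg_u,\Op)<\infty$, formula~\eqref{slicing} shows that $I_{\Sg_u}$ is integrable on $U\times U$. By~\eqref{graph} and~\eqref{Gbounds}, $[u]_U<\infty$. Thus $u\in\W^s_\loc(\Omega)$.

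Now let $v\in C_c^\infty(U)$. For small $|\eps|$, the set $\Sg_{u+\eps v}$ agrees a.e.\ with $\Sg_u$ outside $\Op$. Applying Proposition~\ref{compare} first to $u+\eps v$ and then to $u$, we see that $\Per_s(\Sg_{u+\eps v},\Op)$ is finite and that
\[
\E(u;\eps v)=\Per_s(\Sg_{u+\eps v},\Op)-\Per_s(\Sg_u,\Op)\ge0 .
\]
Hence $\langle\h u,v\rangle=0$ by~\eqref{convex}.

\smallskip
\noindent$(ii)$ and $(iv)\Rightarrow(v)$. We quote~\cite[Theorem~1.1]{CC}: \emph{if $u:\R^n\to\R$ is measurable and bounded in $B_r$, and $\Sg_u$ is locally $s$-minimal in $B_{2r}\times\R$, then $u\in C^\infty(B_r)$.} With Lemma~\ref{locbdd}, this gives $u\in C^\infty(\Omega)$. The functions $\h_ru$ are continuous in $\Omega$ by Lemma~\ref{trunc}$(a)$, and they converge locally uniformly to $\h u$ by~\eqref{C11}. So $\h u$ is continuous. By Lemma~\ref{trunc}$(b)$, we have $\int v\,\h u\,dx=\langle\h u,v\rangle=0$ for all $v\in C_c^\infty(\Omega)$. Therefore $\h u=0$ everywhere in $\Omega$.

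\smallskip
\noindent$(v)\Rightarrow(i)$. If $\psi$ touches $u$ from above at $x_0$, then $\tilde\psi\ge u$ in $\R^n$, with equality at $x_0$. As $G$ is increasing, $\h\tilde\psi(x_0)\le\h u(x_0)=0$. The same applies to $-u$.

\smallskip
Finally, let $\Omega$ be bounded and Lipschitz and $u\in L^\infty(\Omega)$. The last assertion of Theorem~\ref{viscosity}, applied to $\pm u$, gives $(i)\Rightarrow(ii)'$. The implication $(ii)'\Rightarrow(ii)$ is trivial, and $(ii)'\Leftrightarrow(iii)'$ is Lemma~\ref{minweak}.\qed

\end{document}
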